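\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}

\title{\bf\Large A complete $t$-intersection theorem for non-maximal subspaces of polar spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le t<k<d$, and let $\F$ be a family of totally isotropic $k$-subspaces of a finite classical polar space of rank $d$, any two of which meet in dimension at least $t$. We determine the largest such families for all $k$ and $t$, over every finite field and in all six types of polar space, once $d$ exceeds an absolute constant.

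Put $m=\min\{k-t,\lfloor (d-t)/2\rfloor\}$. A largest family consists either of all totally isotropic $k$-subspaces through a fixed $t$-subspace, or of all those meeting a fixed totally isotropic $(t+2m)$-subspace in dimension at least $t+m$. The answer changes at
$$t=\max\{4d-5k,\ d-4k/5\}+O(1).$$
We also show that every family of at least two thirds of the maximum size lies inside one of these constructions. The proof is combinatorial. It combines $t$-cover estimates with a rank reduction for cross $t$-intersecting pairs.
\end{abstract}

\section{Introduction}

The Erd\H os--Ko--Rado theorem \cite{EKR} says that, on a large ground set, a largest $t$-intersecting family of $k$-sets has $t$ common elements. On smaller ground sets other families do better. Frankl \cite{Frankl} proposed the families of sets having at least $t+i$ elements in a fixed $(t+2i)$-set, and Ahlswede and Khachatrian \cite{AK} proved that one of them is always optimal. A result of this kind, which leaves the relative sizes of the parameters unrestricted, is called a complete intersection theorem. A recent example, for permutations of large degree, is \cite{KKLS}.

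A family of subspaces is \emph{$t$-intersecting} if any two members meet in dimension at least $t$. Two families are \emph{cross $t$-intersecting} if this holds whenever one member is taken from each. For vector spaces over $\mathbb F_q$, the complete theorem is due to Frankl and Wilson, following Hsieh \cite{Hsieh}. We write ${n\brack j}$ for the Gaussian binomial coefficient.

\begin{theorem}[\cite{FW}]\label{FW}
A $t$-intersecting family of $j$-subspaces of $\mathbb F_q^n$ has at most ${n-t\brack j-t}$ members if $n\ge2j$, and at most ${2j-t\brack j}$ members if $2j-t\le n\le 2j$.
\end{theorem}

Much of the later work uses $t$-covers, a method that normally needs an ambient space much larger than the subspaces. Li, Lv and Wen \cite{LLW} recently removed most of this restriction for $r$-cross $t$-intersecting families in vector spaces. We take up the corresponding difficulty in the other classical geometries, the polar spaces, where it already arises for one $t$-intersecting family.

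Let $V$ be a vector space over $\mathbb F_q$ with a non-degenerate alternating or Hermitian form, or a non-singular quadratic form. We say \emph{isotropic} for totally isotropic, or totally singular in the quadratic case. A \emph{point} is an isotropic $1$-subspace. The maximal isotropic subspaces are the \emph{generators}, and their dimension $d$ is the \emph{rank}. Let $\PP_k$ be the set of isotropic $k$-subspaces.

\begin{problem}\label{prob}
Given $d$, $k$ and $t$, find the largest $t$-intersecting families in $\PP_k$.
\end{problem}

For generators, the case $t=1$ was studied by Stanton \cite{Stanton} and by Pepe, Storme and Vanhove \cite{PSV}. Ihringer and Metsch \cite{IM} settled a range in which $d-t$ is of order at most $\sqrt d$, and Schmidt and Wei\ss{} \cite{SW} gave upper bounds for other values of $t$. For $k<d$, Metsch \cite{Metsch} settled $t=1$; see also De Boeck \cite{DB} for $k=3$. For general $t$, Yao, Lv and Wang \cite{YLW} and Yao and Wang \cite{YW} treated symplectic spaces whose rank is large compared with $k$. In their range the largest families have a common $t$-subspace.

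\subsection{Main results}

We solve Problem \ref{prob} for all $t<k<d$ in every polar space of large rank. Put
$$m=\min\{k-t,\ \lfloor (d-t)/2\rfloor\}.$$
For $0\le i\le m$ and $U\in\PP_{t+2i}$, the \emph{Frankl family}
$$\A_i(U)=\{X\in\PP_k:\dim(X\cap U)\ge t+i\}$$
is $t$-intersecting. Its size does not depend on $U$ and is denoted by $|\A_i|$. We call $\A_0(U)$ a \emph{star}.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. In a finite classical polar space of rank $d\ge d_0$, let $1\le t<k<d$ and let $\F\subseteq\PP_k$ be $t$-intersecting. Then
$$|\F|\le M:=\max\{|\A_0|,|\A_m|\}.$$
The bound is attained precisely by the families $\A_i(U)$ with $i\in\{0,m\}$ and $|\A_i|=M$.
\end{theorem}

Nothing is assumed about $q$, the type of the form, or the relative sizes of $t$, $k$ and $d$. Lemma \ref{sizes}(i) locates the transition. With
$$t_0=\max\{4d-5k,\ d-4k/5\},$$
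stars are the only optimal families for $t\le t_0-O(1)$, and the families $\A_m(U)$ are the only optimal ones for $t\ge t_0+O(1)$. The latter come in two shapes. If $2k-t\le d$, they consist of all $k$-subspaces of an isotropic $(2k-t)$-subspace, as in Theorem \ref{FW}. Otherwise no such subspace exists, and they consist of the members of $\PP_k$ close to a generator, or to a hyperplane of a generator.

Theorem \ref{main} follows at once from a stability theorem.

\begin{theorem}\label{stab}
In the setting of Theorem \ref{main}, if $|\F|\ge 2M/3$, then $\F$ is contained in some $\A_0(U)$ or some $\A_m(U)$.
\end{theorem}

\begin{remark}
The constant $d_0$ is effective, but we have not computed it. The case $k=d$ is not treated here. There the parity of intersections on hyperbolic quadrics produces further extremal families \cite{PSV}.
\end{remark}

\subsection{Our techniques}

Call $X\cap C$ the \emph{trace} of $X$ on a generator $C$. If the traces of $\F$ are still $t$-intersecting, then Theorem \ref{FW} and the $t$-cover estimate of \cite{LLW} apply inside $C$. The work lies in finding $C$, or an approximation to it.

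\begin{itemize}
\item \emph{Orthogonality of fibres.} From a cross $t$-intersecting pair and a point $p$, we get such a pair of smaller rank by restricting one family to the members through $p$ and projecting the other from $p$. For generators and $t=1$ this operation appears in \cite{Ihringer}. We show that large fibres of two projections produce a large isotropic subspace (Lemma \ref{fibre}).

\item \emph{Irreducible pairs.} If every reduction loses too much, we pass to subfamilies with large fibres, as one passes to a subgraph of large minimum degree. Orthogonality then forces the minimal intersections into one generator, apart from an exceptional case that can be counted directly (Proposition \ref{structure}).

\item \emph{Recentring.} Otherwise we follow a chain of reductions, find an approximate centre at its end, and lift it back. Each lift multiplies the error by a constant. A maximal choice, of the kind used in spread approximation \cite{KZ}, removes this growth at every step (Lemma \ref{recentre}).
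\end{itemize}

\subsection{Organization}

Section \ref{s2} contains the counting and covering estimates. Section \ref{s3} describes irreducible pairs, and Section \ref{s4} treats chains of reductions. Theorems \ref{main} and \ref{stab} are proved in Section \ref{s5}.

\section{Preliminaries and covering estimates}\label{s2}

The parameter $e$ equals $0,\frac12,1,1,\frac32,2$ for $Q^+(2d-1,q)$, $H(2d-1,q)$, $Q(2d,q)$, $W(2d-1,q)$, $H(2d,q)$, $Q^-(2d+1,q)$, respectively. The \emph{residue} $R^\perp/R$ of an isotropic subspace $R$ has the same type and rank $d-\dim R$. A polar space of rank $n$ has
\begin{equation}\label{count}
{n\brack a}\prod_{l=n-a}^{n-1}(q^{l+e}+1)
\end{equation}
isotropic $a$-subspaces \cite[Section 9.4]{BCN}. Recall also that $q^{a(n-a)}\le{n\brack a}\le4q^{a(n-a)}$.

Throughout, $d$ is sufficiently large. Implied constants are absolute, and $o(\cdot)$ refers to $d\to\infty$, uniformly in all other parameters. Set
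\begin{gather*}
D=k-t,\qquad c=d-k\ge1,\qquad \gamma=2c+e-\tfrac12,\qquad \lambda=t-\gamma-D,\\
s^*=\min\{2D,D+c\},\qquad \sigma(a)=\gamma a+\tfrac12a^2,\qquad \psi(s)=\lambda s+\tfrac34s^2 .
\end{gather*}
Then $\gamma>c$ and $m=\lfloor s^*/2\rfloor\ge D/2$. Let $N(a)$ be the number of members of $\PP_k$ through a given isotropic $(k-a)$-subspace. By \eqref{count}, $N(a)=q^{\sigma(a)+O(1)}$.

For isotropic subspaces $R\subseteq X$ and $Y$, put $Y_R=((Y\cap R^\perp)+R)/R$. The modular law gives
\begin{equation}\label{res}
\dim(X\cap Y)=\dim(R\cap Y)+\dim\big((X/R)\cap Y_R\big).
\end{equation}

\begin{lemma}\label{random}
In rank $a+c$, let $Y$ be isotropic and let $X$ be a uniformly random isotropic $a$-subspace. Then
$$\Pr[X\cap Y\ne0]\le\min\{0.59,\ 2q^{-c}\},\qquad \Pr[\dim(X\cap Y)\ge l]\le q^{-l^2/2+O(1)}.$$
\end{lemma}
\begin{proof}
We may assume that $Y$ is a generator. Choose $X$ one point at a time, passing to the residue after each choice. By \eqref{count} and \eqref{res},
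$$\Pr[X\cap Y=0]=\prod_{n=c}^{a+c-1}(1+q^{-n-e})^{-1}.$$
This gives the first bound, since $\prod_{n\ge1}(1+2^{-n})<2.39$. The second probability is at most ${a+c\brack l}N(a-l)/N(a)=q^{-l^2/2-(\gamma-c)l+O(1)}$.
\end{proof}

Write $u_i={t+2i\brack i}N(D-i)$.

\begin{lemma}\label{sizes}
For $0\le i\le m$ we have:
\begin{itemize}
\item[\rm(i)] $\max\{0.4,\,1-2q^{-c}\}\,u_i\le|\A_i|\le u_i$, and $\log_qu_i=\sigma(D)+\frac12\psi(2i)+O(1)$;
\item[\rm(ii)] $u_i\le q^{-\frac32i(m-i)+O(1)}M$;
\item[\rm(iii)] $|\A_i|\le0.6M$ if $0<i<m$.
\end{itemize}
\end{lemma}
\begin{proof}
The number $u_i$ counts the pairs $(R,X)$ with $R\subseteq U\cap X$ and $\dim R=t+i$. Lemma \ref{random} bounds the proportion with $X\cap U\neq R$, and (i) follows. Part (ii) follows because $\frac12\psi(2i)=\lambda i+\frac32i^2$.

Suppose (iii) fails. Then (ii) gives $m=O(1)$, and comparing $u_i$ with $u_0$ and $u_m$ gives $\lambda=O(1)$. Hence $D=O(1)$ and $t=2c+O(1)$. So $t$ and $c$ are large, and $m=D$. With $P_n=\prod_{l=1}^n(1-q^{-l})$, we get for $0\le j\le D$
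$$|\A_j|=(1+o(1))\,q^{\sigma(D)+\psi(2j)/2}/(P_jP_{D-j}).$$
As $M\ge|\A_0|^{1-i/D}|\A_D|^{i/D}$, it follows that
$$|\A_i|/M\le(1+o(1))\,q^{-\frac32i(D-i)}P_D/(P_iP_{D-i}).$$
Up to $o(1)$, this is at most $2^{-3/2}\cdot\frac32<0.54$ for $D=2$, and at most $4/8$ for $D\ge3$. This is a contradiction.
\end{proof}

We often use the following fact. If $U$ is isotropic of dimension $j+i$ and $t+i\le j\le k$, then $i\le m$ and
\begin{equation}\label{fit}
\{X\in\PP_k:\dim(X\cap U)\ge j\}\subseteq\A_i(U')
\end{equation}
for any $(t+2i)$-subspace $U'$ of $U$.

The next lemma is a form of the $t$-cover estimate \cite[Section 2]{LLW}. We give the proof because we need it in every ambient dimension.

\begin{lemma}\label{cover}
Let $\X,\Y$ be non-empty cross $t$-intersecting families of $(t+i)$-subspaces and $(t+i')$-subspaces of $\mathbb F_q^d$. Put $s=i+i'$ and $g=2t+s-d$.
\begin{itemize}
\item[\rm(i)] $|\X||\Y|\le q^{s\max\{0,g+2\}}{d-t\brack i}{d-t\brack i'}$.
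\item[\rm(ii)] If $2\le g<t$, then $|\X||\Y|\le{t+s\brack i}{t+s\brack i'}$. Unless all members of $\X$ lie in one $(t+s)$-subspace, this bound may be multiplied by $q^{2-g}$.
\end{itemize}
\end{lemma}
\begin{proof}
A $t$-cover of a family is a subspace meeting every member in dimension at least $t$. Let $t+\tau$ and $t+\tau'$ be the least dimensions of $t$-covers of $\X$ and $\Y$. Then $\tau\le i'$ and $\tau'\le i$.

If $\dim W<t+\tau'$, some $Y\in\Y$ has $\dim(W\cap Y)<t$. So $Y$ has an $(i'+1)$-subspace meeting $W$ trivially, and every member of $\X$ meets this subspace non-trivially. Start from the $t$-subspaces of a least $t$-cover of $\X$, and add one dimension at a time in this way. We obtain
$$|\X|\le{t+\tau\brack t}{i'+1\brack1}^{\tau'}{d-t-\tau'\brack i-\tau'}\le q^{(t+1)\tau+(s+t+1-d)\tau'}{d-t\brack i}.$$
Multiplying by the corresponding bound for $\Y$ gives
\begin{equation}\label{tc}
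|\X||\Y|\le q^{(g+2)(\tau+\tau')}{d-t\brack i}{d-t\brack i'},
\end{equation}
which proves (i). For (ii), apply \eqref{tc} to the families of annihilators. They are cross $(t-g)$-intersecting, and $g$ is replaced by $-g$.
\end{proof}

\begin{lemma}\label{tail}
Let $U$ be isotropic, $Y\in\PP_k$ and $w>0$. Consider the $X\in\PP_k$ such that $\dim(X\cap U)=j$, $\dim(X\cap Y)\ge t$, and $(X\cap U)+(Y\cap U)$ has codimension at least $w$ in $U$. Their number is at most
$$q^{O(\log d)}\big(q^{-wt/2}+q^{-t^2/8}\big){\dim U\brack j}N(k-j).$$
\end{lemma}
\begin{proof}
Among the $j$-subspaces $R$ of $U$, consider those with $\dim(R\cap Y)=z$ for which $R+(Y\cap U)$ has codimension $w'$. By the standard count of subspaces with prescribed intersection \cite[Section 9.3]{BCN}, their proportion is at most $q^{-zw'+O(1)}$. So the $X$ with $R=X\cap U$ and $z\ge t/2$ contribute the first term. If $z<t/2$, then $X/R$ meets $Y_R$ in dimension more than $t/2$ by \eqref{res}, and Lemma \ref{random} gives the second term.
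\end{proof}

\section{Reductions of cross $t$-intersecting families}\label{s3}

A \emph{pair} $(\F,\G)$ will mean two non-empty cross $t$-intersecting subfamilies of $\PP_k$. For $D\ge1$ and a point $p$, put
$$\F_p=\{X/p:p\subseteq X\in\F\},\qquad \G^p=\{Y_p:Y\in\G,\ Y\not\subseteq p^\perp\}.$$
These are families of isotropic $(k-1)$-subspaces in rank $d-1$, and they are cross $t$-intersecting by \eqref{res}. This \emph{reduction} keeps $t$ and $c$ and lowers $D$ by one. We call it \emph{efficient} if
\begin{equation}\label{eff}
|\F_p||\G^p|\ge q^{-(k+2c+s^*/2+K)}|\F||\G|,\qquad K=3+4\log_2d .
\end{equation}
The pair is \emph{irreducible} if neither $(\F,\G)$ nor $(\G,\F)$ has an efficient reduction. A pair with $D=0$ also counts as irreducible.

\subsection{Orthogonality of fibres}

For $X\in\F$ with $X\not\subseteq p^\perp$, the \emph{$p$-fibre} of $X$ in $\F$ is the set of $X'\in\F$ with $X'\not\subseteq p^\perp$ and $X'_p=X_p$. A \emph{minimal intersection} of a pair is an inclusion-minimal member of $\{X\cap Y:X\in\F,\ Y\in\G\}$.

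\begin{lemma}\label{fibre}
Let $T=X\cap Y$ be a minimal intersection of $(\F,\G)$. Let $p,p'$ be points outside $T^\perp$ with $X+Y+p\ne X+Y+p'$. Then the sizes of the $p$-fibre of $X$ in $\F$ and the $p'$-fibre of $Y$ in $\G$ have product at most $q^{s^*}$.
\end{lemma}
\begin{proof}
Put $Z=(X\cap p^\perp)+p$ and $T_0=T\cap p^\perp$, a hyperplane of $T$. Since $X+Y\subseteq T^\perp$, we have $p\not\subseteq X+Y$. Hence
\begin{equation}\label{ZXY}
Z\cap(X+Y)=X\cap p^\perp\qquad\text{and}\qquad Z\cap Y=T_0 .
\end{equation}
Let $X'$ belong to the $p$-fibre of $X$, so that $X'\cap p^\perp=X'\cap Z$. By minimality, $X'\cap Y\not\subseteq T_0$. We can therefore choose a point $v\subseteq X'\cap Y$ outside $p^\perp$, and then
$$X'=(Z\cap v^\perp)+v.$$
Thus $X'$ is determined by $T_0+v$. Let $S\subseteq Y$ be spanned by $T$ and all the chosen points $v$. The space $S/T_0$ has $q^{\dim(S/T)}$ points outside the hyperplane cut out by $p^\perp$. So the fibre has at most $q^{\dim(S/T)}$ members.

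In the same way, each $Y'$ in the $p'$-fibre of $Y$ gives a point $v'\subseteq Y'\cap X$. These points and $T$ span a subspace $S'\subseteq X$, and the second fibre has at most $q^{\dim(S'/T)}$ members.

We claim that $S\perp S'$. Otherwise some chosen $v\subseteq X'$ and $v'\subseteq Y'$ are not orthogonal. As $X'\subseteq X+Y+p$ and $Y'\subseteq X+Y+p'$, we have $X'\cap Y'\subseteq X+Y$. By \eqref{ZXY}, a vector of $X'\cap Y'$ is the sum of a vector of $X\cap p^\perp$ and a vector of $v$. It is orthogonal to $v'$, and so is $X$. Hence the second summand is zero, and $X'\cap Y'\subseteq X\cap p^\perp$. By symmetry $X'\cap Y'\subseteq Y$. Thus $X'\cap Y'\subseteq T_0$, contrary to minimality.

So $S+S'$ is isotropic. Since $S\cap S'=T$, we get $\dim(S/T)+\dim(S'/T)\le d-t=D+c$. Each summand is also at most $D$.
\end{proof}

\subsection{The structure of irreducible pairs}

\begin{proposition}\label{structure}
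An irreducible pair $(\F,\G)$ with $D\ge1$ satisfies one of the following.
\begin{itemize}
\item[\rm(a)] After a proportion $O(1/d)$ of each family is deleted, the traces on some generator $C$ are cross $t$-intersecting.
\item[\rm(b)] There is a subspace $\Lambda$ of dimension at most $2k-t+1$ such that a proportion at least $d^{-2}$ of each family lies in $\Lambda$ but not in $\Lambda^\perp$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\eta=d^{-2}$. Let $\nu_\F$ be the distribution of a uniform point of a uniform member of $\F$. Call a fibre \emph{small} if it has at most $q^{s^*/2}$ members, and \emph{large} otherwise. There are at most $q^{2d+2}$ points, so irreducibility gives
$$\sum_p\nu_\F(p)|\G^p|=\sum_p\frac{|\F_p||\G^p|}{{k\brack1}|\F|}\le q^{3-K-s^*/2}|\G|\le\eta^2q^{-s^*/2}|\G|.$$
Delete members of $\G$ one at a time, as long as possible, by the following rule. A member $Y$ may be deleted if the points $p\not\subseteq Y^\perp$ at which it has a small fibre in the current family have $\nu_\F$-measure at least $\eta$.

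For fixed $p$, at most $q^{s^*/2}|\G^p|$ members have a small $p$-fibre at the time of their deletion. Averaging over $p$ shows that at most $\eta|\G|$ members are deleted. Let $\G^*$ be what remains. Define $\F^*$ in the same way, using $\nu_\G$.

Suppose first that $(\F^*,\G^*)$ has a minimal intersection $T=X\cap Y$ such that, in both $\F$ and $\G$, the proportion of members not contained in $T^\perp$ exceeds $5\eta$. Let $P$ be the set of points outside $T^\perp$ at which $X$ has a large fibre in $\F^*$. Define $P'$ likewise for $Y$ and $\G^*$. The points outside $T^\perp$ have $\nu_\F$-measure more than $5\eta/2$, and $P'$ contains all of them except a set of measure less than $\eta$. So $P'\neq\varnothing$, and similarly $P\ne\varnothing$.

By Lemma \ref{fibre}, the subspace $\Lambda=X+Y+p$ is the same for all $p\in P\cup P'$. A subspace contained in neither $T^\perp$ nor $\Lambda$ has at least a quarter of its points outside both. Such subspaces therefore form a proportion at most $4\eta$ of $\F$, and likewise of $\G$. Since $\Lambda^\perp\subseteq T^\perp$, we obtain (b).

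In the remaining case, every minimal intersection of $(\F^*,\G^*)$ is orthogonal to all but a proportion $5\eta$ of $\F$, or of $\G$. Let $R_\F$ and $R_\G$ be the spans of the minimal intersections of these two kinds. Each is spanned by at most $\dim V\le2d+2$ of them. Delete from $\F^*$ the members not orthogonal to $R_\F$, and from $\G^*$ those not orthogonal to $R_\G$. This costs a proportion $O(1/d)$.

For each surviving $X$ and $Y$, choose a minimal intersection $T_{XY}\subseteq X\cap Y$ of $(\F^*,\G^*)$. It is orthogonal to all survivors of one family, and hence to every other $T_{X'Y'}$. So the subspaces $T_{XY}$ lie in a common generator, which proves (a).
\end{proof}

In case (b), let $W$ be the subspace of isotropic vectors of $\Lambda\cap\Lambda^\perp$. For $j<k$ put
$$\mathcal E_j=\{X\in\PP_k:X\subseteq\Lambda,\ \dim(X\cap W)=j\}.$$
Each of $\F$ and $\G$ has a proportion at least $d^{-3}$ in some $\mathcal E_j$.

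\begin{lemma}\label{exc}
Let $\mathcal E_j\ne\varnothing$ and $i=\dim W-j$. Then $j\ge t+i-1$, $i\le m$ and $|\mathcal E_j|\le q^{O(1)}u_i$. Moreover:
\begin{itemize}
\item[\rm(i)] if $j=t+i-1$, then $i\le c$ and $|\mathcal E_j|\le q^{-(D-i)(2c-i-1)+O(1)}u_i$;
\item[\rm(ii)] if $i=0$, then $|\mathcal E_j|\le q^{-D+O(1)}u_0$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $\Lambda/W$ carries a non-degenerate (or non-singular) form of the same kind as $V$. Its dimension is $n\le 2k-t+1-i-j$. A member of $\mathcal E_j$ maps to an isotropic subspace of dimension $a=k-j$. So $2a\le n$, which gives $j\ge t+i-1$.

The quantity $2d+e-\dim V$ depends only on whether the form is quadratic, Hermitian or alternating. Since $\dim V-2k\ge2c$, formula \eqref{count} shows that $\Lambda/W$ has at most $q^{\sigma(a)+a(n-2a-2c)+O(1)}$ isotropic $a$-subspaces. Given $X\cap W$ and $X+W$, there are $q^{ia}$ choices of $X$. Therefore
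\begin{equation}\label{Ej}
\log_q|\mathcal E_j|\le ij+\sigma(k-j)+(k-j)(j-t+1-2c)+O(1).
\end{equation}

If $j\ge t+i$, then \eqref{fit} gives $i\le m$ and $|\mathcal E_j|\le u_i$. Let $j=t+i-1$. Then $i\le D$ because $j<k$. Also $i\le c$, because $X+W$ is isotropic of dimension $k+i$. Hence $i\le m$, and \eqref{Ej} becomes the bound in (i), in which $2c-i-1\ge0$.

Part (ii) follows from (i) if $j=t-1$, from \eqref{Ej} if $j=t$, and from $|\mathcal E_j|\le N(D-1)$ if $j>t$.
\end{proof}

\section{Families centred at a generator}\label{s4}

\emph{Layer $j$} of a generator $C$ is the set of $X\in\PP_k$ with $\dim(X\cap C)=j$. The \emph{layers} of a family are its intersections with these sets. By Lemma \ref{random}, layer $j$ has size $q^{b(j)+O(1)}$, where
$$b(j)=j(d-j)+\sigma(k-j).$$
As a function of a real variable, $b'(j)=-j-(\gamma-c)$. So $b$ is concave, and it is decreasing for $j\ge0$. Put
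$$B=2b\Big(\frac{d+t}2\Big)=2\sigma(D)+\psi(D+c).$$
A pair is \emph{$\ell$-centred} if there is a generator $C$ such that
$$\dim(X\cap C)+\dim(Y\cap C)\ge d+t-\ell\qquad\text{for all }X\in\F,\ Y\in\G.$$

Let $X$ and $Y$ lie in layers $j$ and $j'$, and let $(X\cap C)+(Y\cap C)$ have codimension $w$ in $C$. This sum and $X\cap Y$ span an isotropic subspace. Hence
\begin{equation}\label{two}
\dim(X\cap Y)\le\dim(X\cap Y\cap C)+w=j+j'-d+2w .
\end{equation}

\subsection{Recentring}

\begin{lemma}\label{absorb}
Let $t\ge d/10$ and let $(\F,\G)$ be a pair.
\begin{itemize}
\item[\rm(i)] Let $\frac1{10}\le\ell\le\sqrt d$. If $\F$ has at least $q^{b(j)-\ell t}$ members in layer $j$ of $C$, then $\dim(Y\cap C)\ge d+t-j-5\ell$ for all $Y\in\G$.
\item[\rm(ii)] Let $1\le\ell\le d^{1/3}$. If $\F'\subseteq\F$ and $\G'\subseteq\G$ form an $\ell$-centred pair with $|\F'||\G'|\ge q^{B-\ell t}$, then $(\F,\G)$ is $O(\ell)$-centred.
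\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose $\kappa=d+t-j-\dim(Y\cap C)$ is positive. For each $X\in\F$ in layer $j$, \eqref{two} gives $w\ge\kappa/2$. By Lemma \ref{tail},
$$q^{-\ell t}\le q^{O(\log d)}(q^{-\kappa t/4}+q^{-t^2/8}),$$
so $\kappa\le5\ell$.

(ii) Let $j$ and $j'$ index the largest layers of $\F'$ and $\G'$. Then $j+j'\ge d+t-\ell$ and
$$B-\ell t-O(\log d)\le b(j)+b(j')\le2b\Big(\frac{j+j'}2\Big)\le B+O(\ell t).$$
So these layers have at least $q^{b(j)-O(\ell t)}$ and $q^{b(j')-O(\ell t)}$ members. Since $b'\le-t$ beyond $(d+t)/2$, we also get $j+j'\le d+t+O(\ell)$. Now apply (i) to both layers.
\end{proof}

The point of the next lemma is that its first conclusion does not depend on $\ell$.

\begin{lemma}\label{recentre}
Let $t\ge d/10$ and $1\le L\le\ell\le d^{1/4}$. Let $(\F,\G)$ be $\ell$-centred with $|\F||\G|\ge q^{B-Lt}$.
\begin{itemize}
\item[\rm(i)] The pair is $O(L)$-centred.
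\item[\rm(ii)] If $\F=\G$, then some $\A_i(U)$ with $i\ge(D+c)/2-O(\ell)$ contains at least $q^{-O(\ell^2+\log d)}|\F|$ members of $\F$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\F',\G'$ be the largest layers with respect to the given generator $C$, with indices $j,j'$. Take $j=j'$ if $\F=\G$. Put $\kappa=d+t-j-j'$. As in the previous proof,
$$-O(\ell)\le\kappa\le\ell\qquad\text{and}\qquad|\G'|\ge q^{b(j')-O(\ell t)}.$$
If $\kappa\le0$, then (i) follows from Lemma \ref{absorb}(ii), and (ii) from \eqref{fit} with $U=C$. So assume $\kappa>0$.

Choose $E\subseteq C$ of largest codimension $w$ such that at least $q^{-(d-j)w}|\G'|$ members of $\G'$ have their trace inside $E$. There are at most $q^{b(j')-wj'+O(1)}$ such members. Hence $w(t-\kappa)=O(\ell t)$, and $w=O(\ell)$.

For every $X\in\F'$ there is $Y\in\G'$ with
\begin{equation}\label{E}
Y\cap C\subseteq E\subseteq(X\cap C)+(Y\cap C).
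\end{equation}
Indeed, otherwise every trace of $\G'$ inside $E$ lies in a hyperplane $H$ of $C$ that contains $X\cap C$ but not $E$. There are fewer than $q^{d-j}$ such hyperplanes, so some $E\cap H$ contradicts the choice of $E$.

Consider the isotropic subspace $U_X=E+(X\cap E^\perp)$. Write $\dim(X\cap U_X)=j+\alpha$ and $\dim(E+(X\cap C))=d-\beta$. Then $\dim U_X=d-\beta+\alpha$, so $0\le\alpha\le\beta\le w$. By \eqref{E}, $X\cap Y\subseteq X\cap E^\perp$. Therefore
$$t\le\alpha+\dim(X\cap Y\cap C)=\alpha+j+j'-d+\beta,$$
that is, $\alpha+\beta\ge\kappa$.

The residue of $E$ has rank $w$, so there are only $q^{O(\ell^2)}$ possible triples $(U_X,\alpha,\beta)$. Let $\F''\subseteq\F'$ be a largest class on which the triple is constant, say $(U,\alpha,\beta)$. If $j=j'$ and $i=d-j-\beta$, then $\alpha+\beta\ge\kappa$ says that $j+\alpha\ge t+i$. So \eqref{fit} proves (ii).

For (i), note that $j-c\ge t-\kappa\ge t/2$ because $j'\le k$. We have
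\begin{align*}
\log_q|\F''|&\le(j+\alpha)(d-j-\beta)+\sigma(k-j-\alpha)+O(1)\\
&=b(j)-\tfrac12(\alpha+\beta)(j+c)-\tfrac12(\beta-\alpha)(j-c)+O(\ell^2)\\
&\le b(j+\kappa/2)-\tfrac14(\beta-\alpha)t+O(\ell^2).
\end{align*}
Here $\ell^2=o(t)$. The same argument for $\G$ gives $\log_q|\G|\le b(j'+\kappa/2)+o(t)$. By concavity, $b(j+\kappa/2)+b(j'+\kappa/2)\le B$. Consequently
$$\log_q|\F''|\ge b(j+\kappa/2)-(L+1)t.$$
It follows that $\beta-\alpha=O(L)$. Hence $\alpha\ge\kappa/2-O(L)$ and $|\F''|\ge q^{b(j+\alpha)-O(Lt)}$.

Extend $U$ to a generator $C'$, and take the largest layer of $\F''$ with respect to $C'$. Its index is at least $j+\alpha$. By Lemma \ref{absorb}(i), this layer and $\G$ form an $O(L)$-centred pair. The layer has at least $q^{-o(t)}|\F|$ members, so Lemma \ref{absorb}(ii) completes the proof.
\end{proof}

\subsection{Product bounds for irreducible pairs}

\begin{proposition}\label{terminal}
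Let $(\F,\G)$ be irreducible, and put $\Pi=\log_q(|\F||\G|)$.
\begin{itemize}
\item[\rm(i)] $\Pi\le2\sigma(D)+\max\{0,\psi(s^*)\}+O(\log d)\le\max\{2\sigma(D),B\}+O(\log d)$.
\item[\rm(ii)] Let $t\ge d/10$ and $1\le L\le d^{1/4}$. If $\Pi\ge B-Lt$ and $\Pi\ge2\sigma(D)+(\log_2d)^2$, then the pair is $O(L)$-centred.
\end{itemize}
\end{proposition}
\begin{proof}
If $D=0$, then $\Pi=0$ and there is nothing to prove. The second inequality in (i) holds because $\psi$ is convex and $\psi(0)=0$.

Suppose we know, for some $s\in[0,s^*]$, that
\begin{equation}\label{psis}
\Pi\le2\sigma(D)+\psi(s)+O(\log d).
\end{equation}
Then (i) follows by convexity. Under the hypotheses of (ii) we also get $\psi(s)>0$, so $\lambda+3s/4>0$. With $r=D+c$, we then have
$$(r-s)\big(\lambda+\tfrac34(r+s)\big)=\psi(r)-\psi(s)\le Lt+O(\log d).$$
The second factor on the left is at least $\max\{3r/4,\ t-2r-2\}=\Omega(t)$. Thus, in (ii), \eqref{psis} implies
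\begin{equation}\label{top}
s\ge D+c-O(L).
\end{equation}
We now consider the two cases of Proposition \ref{structure}.

\medskip\noindent\textbf{Case (a).} Let the largest surviving layers have indices $t+i$ and $t+i'$. Put $s=i+i'\le2D$ and $g=2t+s-d$. Each trace belongs to at most $N(D-i)$, respectively $N(D-i')$, members.

If $s\ge D+c$, then $s^*=D+c$ and $b(t+i)+b(t+i')\le B$, which gives (i). The two layers are $0$-centred, so Lemma \ref{absorb}(ii) gives (ii).

Let $s<D+c$, that is, $g<t$. If $g\le1$, then Lemma \ref{cover}(i) yields
$$\Pi\le2\sigma(D)+3s-(\gamma-c)s-\tfrac12(i^2+i'^2)+O(\log d)\le2\sigma(D)+O(\log d).$$
So (i) holds and (ii) is vacuous. If $g\ge2$, then Lemma \ref{cover}(ii) yields
$$\Pi\le2\sigma(D)+\lambda s+\tfrac12s^2+ii'+O(\log d),$$
which implies \eqref{psis}. In (ii), the two layers are $O(L)$-centred by \eqref{top}, and Lemma \ref{absorb}(ii) applies.

\medskip\noindent\textbf{Case (b).} Assume $|\F|\ge|\G|$, and let $\mathcal E_j$ contain at least $d^{-3}|\F|$ members of $\F$. Lemma \ref{exc} gives \eqref{psis} with $s=2i$. In (ii), \eqref{top} then shows that $j\ge t+i-1\ge(d+t)/2-O(L)$, so $b(j)\le B/2+O(Lt)$.

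Take a generator containing $W$. The largest layer of $\F\cap\mathcal E_j$ has index at least $j$ and size at least $d^{-4}|\F|\ge q^{B/2-O(Lt)}$. Parts (i) and (ii) of Lemma \ref{absorb} finish the proof.
\end{proof}

\subsection{Chains of reductions}

We say that $\F$ is \emph{close to $\A_i$} if some $\A_i(U)$ contains at least $q^{-d^{2/3}}|\F|$ of its members.

\begin{proposition}\label{chain}
Let $D\ge d^{1/4}$, and let $\F$ be $t$-intersecting with $|\F|\ge2M/3$. If $(\F,\F)$ is not irreducible, then $\F$ is close to $\A_i$ for some $i\ge1$.
\end{proposition}
\begin{proof}
Put $L=(\log_2d)^3$. Starting from $(\F,\F)$, perform efficient reductions. Stop after $h$ steps as soon as the pair is irreducible or $r:=D+c-h\le L$. Then $h\ge1$. Let $\Pi_n$ be the base-$q$ logarithm of the product of the sizes after $n$ steps. If $r>L$, the last pair is irreducible and has large rank, so Proposition \ref{terminal} applies to it.

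\medskip\noindent\textbf{Case 1.} $D\le c$.

Here $r\ge c>L$. Put $D'=D-h$ and $\rho(x)=\max\{2\gamma+x,\ 2t+2x\}$. Lemma \ref{sizes} gives $\Pi_0\ge D\rho(D)-O(1)$, and Proposition \ref{terminal}(i) gives $\Pi_h\le D'\rho(D')+O(\log d)$. Since $\rho(D)-\rho(D')\ge h$ and $\rho(D)\ge\gamma+t+3D/2$, we get
$$\Pi_0-\Pi_h\ge h\big(t+2c+\tfrac32D+D'-O(\log d)\big).$$
Summing \eqref{eff} along the chain gives $\Pi_0-\Pi_h\le h(t+2c+D+D'+O(\log d))$. This contradicts $D\ge d^{1/4}$.

\medskip\noindent\textbf{Case 2.} $D>c$.

Put $r_0=D+c$ and $\omega=\lambda+3r_0/4=t-r_0/4-(\gamma-c)$. The value of $B$ after $n$ steps is
$$B_n=2\sigma(D-n)+(r_0-n)(\omega+n/4).$$
Direct calculation gives $B_n-B_{n+1}=(k-n)+2c+(r_0-n)/2+O(1)$. By \eqref{eff}, each step therefore lowers $\Pi_n-B_n$ by at most $O(\log d)$. Since $2m\in\{r_0-1,r_0\}$, comparing $|\F|$ with $|\A_0|$ and $|\A_m|$ gives
\begin{equation}\label{pot}
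\Pi_n\ge B_n-\min\{r_0\omega,\ |\omega|+r_0\}-O((n+1)\log d)\qquad(0\le n\le h).
\end{equation}
The first term of the minimum yields
\begin{equation}\label{star}
\Pi_h-2\sigma(D-h)\ge h\big(r/4-\omega-O(\log d)\big).
\end{equation}

We first show that $t\ge d/10$. Otherwise $\omega\le-d/8$, and so $\Pi_h\ge B_h+d^2/10$ and $\Pi_h\ge2\sigma(D-h)+d/9$. If $r>L$, this contradicts Proposition \ref{terminal}(i). If $r\le L$, each member of one family contains a $t$-subspace of a fixed member of the other. So both families have size at most ${k-h\brack t}N(D-h)\le q^{O(Ld)}$. As $|B_h|=O(Ld)$, this is again a contradiction.

Thus all ranks in the chain lie between $d/10$ and $d$. By \eqref{pot},
\begin{equation}\label{large}
\Pi_n\ge B_n-Lt\qquad(0\le n\le h).
\end{equation}

We next show that the last pair is $O(L)$-centred. If $r\le L$, take a generator containing a member of the second family. The traces of the first family have dimension at least $t$, and hence those of the second have dimension at least $t-(D-h)$. So the pair is $2L$-centred.

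If $r>L$, then by Proposition \ref{terminal}(ii) it suffices to show that $\Pi_h-2\sigma(D-h)\ge L/9$. For $\omega\le r/8$ this follows from \eqref{star}. For $\omega>r/8$, the second term of the minimum in \eqref{pot} gives
$$\Pi_h-2\sigma(D-h)\ge(r-1)\omega-r+h\big(r/4-O(\log d)\big)\ge L/9.$$

Finally we go back up the chain. Fix an absolute constant $A\ge1$ such that the last pair is $AL$-centred and Lemma \ref{recentre}(i) always gives an $AL$-centred pair. Suppose that pair $n+1$, obtained by reducing at $p$, is $AL$-centred at $C/p$. The members of pair $n$ that take part in the reduction form an $AL$-centred pair at $C$. By \eqref{large}, the product of its sizes is at least $q^{B_n-O(Lt)}$. So pair $n$ is $O(AL)$-centred by Lemma \ref{absorb}(ii), and then $AL$-centred by Lemma \ref{recentre}(i) and \eqref{large}.

By induction, $(\F,\F)$ is $AL$-centred. Lemma \ref{recentre}(ii) shows that $\F$ is close to $\A_i$ with $i\ge D/2-O(L)\ge1$.
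\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{stab}}\label{s5}

We first pass from closeness to containment.

\begin{lemma}\label{finish}
Let $\F$ be $t$-intersecting with $|\F|\ge2M/3$, and suppose that $\F$ is close to $\A_i$. If $i\ge1$ or $c\ge d/100$, then $\F$ is contained in a Frankl family.
\end{lemma}
\begin{proof}
Choose $U$ with $|\F\cap\A_i(U)|\ge q^{-o(d)}M$. We may assume that there is $Y\in\F\setminus\A_i(U)$. If $i\ge1$, then $u_i\ge q^{-o(d)}u_0$ gives $\lambda+3i/2\ge-o(d)$. Since $2i\le d-t$ and $\lambda\le 2t-d$, it follows that $t\ge d/6$.

Let $\F'$ consist of the $X\in\F$ with
$$\dim(X\cap U)=t+i\qquad\text{and}\qquad(X\cap U)+(Y\cap U)=U.$$
We claim that $|\F'|\ge q^{-o(d)}M$. This is clear for $i=0$. For $i\ge1$, at most
\begin{equation}\label{inner}
{t+2i\brack i-1}N(D-i-1)\le q^{-t+O(1)}u_i
\end{equation}
members of $\A_i(U)$ fail the first condition, and none do if $i=D$. By Lemma \ref{tail}, at most $q^{-t/3}u_i$ further members of $\F\cap\A_i(U)$ fail the second. This proves the claim.

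For $X\in\F'$ we have $\dim(X\cap Y\cap U)=\dim(Y\cap U)-i<t$. Hence
\begin{equation}\label{out}
X\cap Y\not\subseteq U,\qquad X\cap Y\subseteq U^\perp .
\end{equation}
By \eqref{res} and Lemma \ref{random}, the first relation gives $|\F'|\le2q^{-c}u_i$. Thus $c=o(d)$, and so $i\ge1$. It also gives $X\not\subseteq U$, so $i<D$.

If $i<m$, then Lemma \ref{sizes}(ii) gives $m=o(d)$. Then $D=o(d)$, $\lambda=(1-o(1))d$ and $u_{i+1}\ge q^{d/2}u_i$, which is impossible. So $i=m<D$, and $\dim U\ge d-1$. By \eqref{out}, the isotropic subspace $C=U+(Y\cap U^\perp)$ properly contains $U$. Thus $C$ is a generator, $d=t+2m+1$, and $\F'$ lies in layer $t+m+1$ of $C$.

Let $\mathcal B(C)$ be the union of the layers of $C$ of index at least $t+m+1$. It is contained in $\A_m(U')$ for every hyperplane $U'$ of $C$. In particular $b(t+m+1)\le\log_qM+O(1)$. Lemma \ref{absorb}(i) with $\ell=1/10$ now shows that $\F\setminus\mathcal B(C)$ lies in layer $t+m$.

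For two members of $\F$ in this layer, \eqref{two} gives $w\ge1$, so their traces meet in dimension at least $t$. If all these traces lie in a hyperplane $U'$ of $C$, then $\F\subseteq\A_m(U')$ and we are done. Otherwise Lemma \ref{cover}(ii), with $g=t-1$, gives $|\F\setminus\mathcal B(C)|=o(M)$.

Let $C'$ be another generator through $U$. No point of $C$ outside $U$ is orthogonal to a point of $C'$ outside $U$. So the members of $\mathcal B(C)\cap\mathcal B(C')$ meet $U$ in dimension more than $t+m$, and there are $o(M)$ of them by \eqref{inner}. The families $\mathcal B(C)$ and $\mathcal B(C')$ have equal size and lie in $\A_m(U)$. Therefore
$$|\F|\le|\mathcal B(C)|+o(M)\le(\tfrac12+o(1))M,$$
a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{stab}.}
By Lemma \ref{sizes}(iii), it suffices to place $\F$ inside any Frankl family.

\medskip\noindent\textbf{Case 1.} $D<d^{1/4}$.

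Choose $X_0,Y_0\in\F$ whose intersection $E$ has least dimension. For $X\in\F$, the subspace
$$U_X=E+\big(X\cap(X_0+Y_0)\big)$$
is isotropic. Put $j=\dim(X\cap U_X)$ and $i=\dim U_X-j=\dim E-\dim(X\cap E)$. Then
$$j\ge\dim(X\cap X_0)+\dim(X\cap Y_0)-\dim(X\cap E)\ge\dim E+i\ge t+i.$$
Since $\dim((X_0+Y_0)/E)\le2D$, there are at most $q^{O(D^2)}$ possible pairs $(U_X,j)$. By \eqref{fit}, $\F$ is close to some $\A_i$. If $c<d/100$, then $u_1\ge q^{d/2}u_0$, which forces $i\ge1$. So Lemma \ref{finish} applies.

\medskip
Now let $D\ge d^{1/4}$. By Proposition \ref{chain} and Lemma \ref{finish}, we may assume that $(\F,\F)$ is irreducible. By Lemma \ref{finish} we are also done if $\F$ is close to $\A_m$. Since $m\ge D/2$, Lemma \ref{sizes}(ii) shows that
\begin{equation}\label{ends}
u_i\ge q^{-O(\log d)}M\quad\text{implies}\quad i\in\{0,m\}.
\end{equation}

\noindent\textbf{Case 2.} Proposition \ref{structure}(a) holds.

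There is $\F'\subseteq\F$ of size at least $(2/3-o(1))M$ whose traces on $C$ are $t$-intersecting. Suppose that one trace $T$ has dimension $t$. Then $\F'\subseteq\A_0(T)$. A member of $\F$ not containing $T$ would force $|\F'|\le0.59|\A_0|$, by \eqref{res} and Lemma \ref{random}. Hence $\F\subseteq\A_0(T)$.

So assume that all traces of $\F'$ have dimension more than $t$, and fix any $t$-subspace $T$ of $C$. The number of members of $\PP_k$ with a prescribed trace depends only on the dimension of the trace. By Theorem \ref{FW}, each layer of $\F'$ of index at most $d/2$ is therefore no larger than the same layer of $\A_0(T)$. By Lemma \ref{random}, these layers have at most $0.59|\A_0|$ members in total. Thus some layer $t+i>d/2$, with $1\le i\le D$, contains at least $M/(20d)$ members of $\F'$.

If $2i\ge d-t$, then $m=\lfloor(d-t)/2\rfloor$. The traces in this layer have codimension at most $m$ in $C$, so the layer lies in $\A_m(U)$ for any $(t+2m)$-subspace $U$ of $C$.

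If $2i<d-t$, then $i\le m$, and Theorem \ref{FW} bounds the layer by $u_i$. So $i=m$ by \eqref{ends}. From $u_m\ge q^{-O(\log d)}u_0$ we get $\lambda+3m/2\ge-1$. Hence
$$g:=2(t+m)-d=\lambda+(\gamma-c)+2m\ge m/2-1 .$$
Since $m\ge d^{1/4}/2$, Lemma \ref{cover}(ii) forces the traces of this layer into one $(t+2m)$-subspace. In both situations $\F$ is close to $\A_m$.

\medskip\noindent\textbf{Case 3.} Proposition \ref{structure}(b) holds.

Let $\mathcal E_j$ contain at least $d^{-3}|\F|$ members of $\F$, and let $i$ be as in Lemma \ref{exc}. That lemma and \eqref{ends} give $i\in\{0,m\}$, and Lemma \ref{exc}(ii) excludes $i=0$. If $j\ge t+m$, then $\F$ is close to $\A_m$ by \eqref{fit}.

If $j=t+m-1$, then Lemma \ref{exc}(i) gives $m\le c$ and $(D-m)(2c-m-1)=O(\log d)$. Hence $m=D$. Then $\dim W=2k-t-1$ and $\dim(\Lambda/W)\le2$. For $X\in\mathcal E_j$, the isotropic subspace $X+W$ has dimension $t+2m$, and there are at most $q+1$ possibilities for it. Since $X\in\A_m(X+W)$, the family $\F$ is again close to $\A_m$. \qed

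\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
If $|\F|\ge M$, then Theorem \ref{stab} places $\F$ inside some $\A_i(U)$ with $i\in\{0,m\}$. As $|\A_i|\le M$, we get $\F=\A_i(U)$ and $|\F|=M$. \qed

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997).
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer, 1989.
\bibitem{DB} M. De Boeck, The largest Erd\H os--Ko--Rado sets of planes in finite projective and finite classical polar spaces, Des. Codes Cryptogr. 72 (2014).
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961).
\bibitem{Frankl} P. Frankl, The Erd\H os--Ko--Rado theorem is true for $n=ckt$, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978.
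\bibitem{FW} P. Frankl and R. M. Wilson, The Erd\H os--Ko--Rado theorem for vector spaces, J. Combin. Theory Ser. A 43 (1986).
\bibitem{Hsieh} W. N. Hsieh, Intersection theorems for systems of finite vector spaces, Discrete Math. 12 (1975).
\bibitem{Ihringer} F. Ihringer, Cross-intersecting Erd\H os--Ko--Rado sets in finite classical polar spaces, Electron. J. Combin. 22(2) (2015), P2.49.
\bibitem{IM} F. Ihringer and K. Metsch, Large $\{0,1,\ldots,t\}$-cliques in dual polar graphs, arXiv:1510.01697.
\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024).
\bibitem{LLW} Y. Li, B. Lv and J. Wen, On the Frankl--Tokushige conjecture and almost complete $r$-cross $t$-intersection theorems for vector spaces, arXiv:2609.05848.
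\bibitem{Metsch} K. Metsch, An Erd\H os--Ko--Rado theorem for finite classical polar spaces, J. Algebraic Combin. 43 (2016).
\bibitem{PSV} V. Pepe, L. Storme and F. Vanhove, Theorems of Erd\H os--Ko--Rado type in polar spaces, J. Combin. Theory Ser. A 118 (2011).
\bibitem{SW} K.-U. Schmidt and C. Wei\ss, The linear programming optimum for packings in classical association schemes, arXiv:2508.12806.
\bibitem{Stanton} D. Stanton, Some Erd\H os--Ko--Rado theorems for Chevalley groups, SIAM J. Algebraic Discrete Methods 1 (1980).
\bibitem{YLW} T. Yao, B. Lv and K. Wang, Non-trivial $t$-intersecting families for symplectic polar spaces, Finite Fields Appl. 77 (2022).
\bibitem{YW} T. Yao and K. Wang, Cross $t$-intersecting families for symplectic polar spaces, arXiv:2201.08632.
\end{thebibliography}
\end{document}
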